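\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{xspace}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\nwsf}{\textsc{NodeWeightedSteinerForest}\xspace}
\newcommand{\setcov}{\textsc{SetCover}\xspace}
\newcommand{\loc}{\textsc{LearnOrCover}\xspace}

\title{One Radius per Terminal: A Short Proof for\\ Random Order Node-Weighted Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Koutsoutis, Lerner, Levin and Yu [arXiv '26] that \nwsf has a polynomial-time $O(\log n)$-competitive algorithm when the terminal pairs arrive in random order.

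Like theirs, our algorithm combines augmented greedy with \loc. We drive both parts by one number per terminal, its \emph{radius}, which can only decrease while the terminal waits to arrive. The analysis then splits into four elementary lemmas, only one of which uses the random order. It needs no linear program, no KL divergence and no guess of the optimum.
\end{abstract}

\section{Introduction}

An instance of Steiner Forest consists of an $n$-vertex graph $G=(V,E)$ and a set $T\subseteq V\times V$ of $k$ terminal pairs, and asks for a cheapest subgraph in which every pair is connected. Online, the pairs are presented one at a time, each must be connected on arrival, and purchases are permanent. When only edges have costs, the best competitive ratio is $\Theta(\log k)$ \cite{IW91,BC97}.

In \nwsf the vertices have costs as well. The problem then contains \setcov, so it is NP-hard to approximate within $o(\log n)$ \cite{DS14}. Against an adversarial arrival order, polynomial-time algorithms lose $\Omega(\log^2 n)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$ \cite{Kor04}. Koutsoutis, Lerner, Levin and Yu \cite{KLLY26} recently showed that the second logarithm disappears when the order is random.

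\subsection{Our Results}

We give a simpler proof of their main theorem. In the \emph{random order} model, an adversary fixes $G$, the costs and $T$. The algorithm is shown $G$ and the costs, and then receives the pairs of $T$ in a uniformly random order. Its expected cost is compared with the offline optimum.

\begin{theorem}[\cite{KLLY26}]\label{thm:main}
Random order \nwsf admits a randomized algorithm that runs in polynomial time and has competitive ratio $O(\log n)$.
\end{theorem}

Our proof uses no outside results. The algorithm knows neither $k$ nor any estimate of the optimum, and it never restarts. As in \cite{KLLY26}, it makes a constant number of shortest path computations per pair (Appendix~\ref{sec:runtime}), and the guarantee also holds against the LP relaxation (Appendix~\ref{sec:lp}). We do not treat the prize-collecting extension of that paper.

\subsection{Techniques and Overview}

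We keep the plan of \cite{KLLY26}. Greedy algorithms for edge costs are analyzed by packing disjoint balls around terminals. With vertex costs, many balls can meet in one expensive \emph{shortcut} vertex. So, besides connecting each pair, the algorithm samples vertices according to weights, and it raises the weights of the shortcuts it sees.

The analysis in \cite{KLLY26} tracks one potential with four parts: a KL divergence to an optimal LP solution, the LP cost of the balls claimed at each level, a signed count of augmented greedy steps, and the logarithm of a proxy for future cost. It assumes an estimate of the LP optimum, which is used to prune the vertex costs and is supplied by a separate guess-and-double argument. We make three changes.

\paragraph{One radius per terminal.} The radius of a terminal is the largest scale at which it is far from its mate and from all earlier terminals of at least that radius. This one number pays for the paths, sets the sampling rate, sizes the ball and measures future cost. A shortcut is just a vertex whose purchase would lower the radius. Radii are monotone by definition, so there are no cases for a pair changing level. We learn from one random endpoint of each pair, so the two endpoints never have to be compared.

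\paragraph{No estimate of the optimum.} \loc uses an estimate $\beta$ of the optimum to decide when to skip a weight update. We observe that the largest radius seen so far serves equally well, although it may be far below the optimum. We measure the pending radii in units of $\beta$, capped at $1$. Raising $\beta$ then only lowers our potential, so nothing has to be restarted.

\paragraph{Separate bounds.} Following the treatment of \setcov by Gupta, Molinaro and Russo \cite{GMR25}, we analyze learning and covering separately and link them by a total \emph{gain} $Q$. In every run, the radii we learn from sum to $O(\log n+Q)$ times the optimum. In random order, $\E[Q]=O(\log k)$.

\subsection{Related Work}

Klein and Ravi \cite{KR95} gave an offline $O(\log k)$ approximation for \nwsf. Online algorithms for adversarial order began with Naor, Panigrahi and Singh \cite{NPS11}. Hajiaghayi, Liaghat and Panigrahi \cite{HLP17} obtained the ratio $O(\log n\log^2k)$ by studying disks that may overlap on their boundaries, and Borst, Eli\'a\v{s} and Venzin \cite{BEV25} improved it to $O(\log n\log k)$.

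\loc is due to Gupta, Kehne and Levin \cite{GKL21,GKL24}. The sampling rule, the skipped updates and the logarithmic covering potential used below originate there. The work \cite{GMR25} recasts that framework as online convex optimization, still with a guessed optimum. Our gain is the truncated gain of \cite{GMR25}, and Lemma~\ref{lem:cover} adapts their bound on it to a moving $\beta$.

Our connection step is a form of the augmented greedy algorithm of Berman and Coulston \cite{BC97}, and the counting of components in Lemma~\ref{lem:cost} comes from its analysis (see also \cite{Pan15}). Lemma~\ref{lem:balls} is a version of the ball argument of \cite{KLLY26}. Lemma~\ref{lem:learn} is the standard multiplicative weights calculation \cite{AHK12}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Assumptions on $G$.}
We make the usual normalizations, which increase $n$ only polynomially. Edges are free: subdivide each edge by a vertex carrying its cost. Terminals are free: attach a zero-cost leaf to every vertex and move the requests to the leaves. We also rescale so that every nonzero cost $c_v$ is at least $2$.

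A solution is now a set $F\subseteq V$ such that every pair is connected in $G[F]$. Fix an optimal solution $F^*$ and let $\opt=c(F^*)$. We assume $\opt>0$, and hence $\opt\ge2$; otherwise our algorithm buys only free vertices. Note that $k\le n^2$.

\paragraph{Terminals and Scales.}
A \emph{terminal} is an endpoint of a pair. A vertex in several pairs counts as a separate terminal for each, so there are $2k$ terminals and every terminal $u$ has one \emph{mate} $\bar u$. A terminal is \emph{pending} until its pair arrives. A \emph{scale} is one of the numbers $1,2,4,\dots$. We write $\log$ for $\log_2$.

\paragraph{Distances.}
For $F\subseteq V$, let $d_F(u,v)$ be the minimum, over $u$--$v$ paths, of the total cost of the interior vertices outside $F$. Let $d=d_\emptyset$. Distances can only decrease as $F$ grows, and
\begin{equation}\label{eq:triangle}
d_F(u,y)\le d_F(u,v)+d_F(v,y)\qquad\text{whenever } v\in F.
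\end{equation}

\section{Random Order Node-Weighted Steiner Forest}

\subsection{The Algorithm}

The algorithm maintains the set $F$ of bought vertices, a number $\beta$, and a weight $w_v$ for every vertex, with total $W=\sum_v w_v$. It also stores a frozen radius $r(y)$ for every terminal $y$ that has arrived.

\begin{definition}\label{def:radius}
Consider the state at the start of a round. A pending terminal $u$ is \emph{isolated at scale $s$} if
\[
d_F(u,\bar u)\ge s\qquad\text{and}\qquad d_F(u,y)\ge s\ \text{ for every arrived terminal $y$ with } r(y)\ge s.
\]
Its \emph{radius} $r(u)$ is the largest scale at which it is isolated, or $0$ if there is none. Its set of \emph{shortcuts} $\Gamma(u)$ consists of the vertices whose addition to $F$ would decrease $r(u)$. Their \emph{mass} is
\[
X(u)=\sum_{v\in\Gamma(u)}\frac{w_v}{W c_v}.
\]
\end{definition}

All zero-cost vertices are in $F$ from the start, so shortcuts have positive cost. The algorithm evaluates Definition~\ref{def:radius} only for the arriving pair, while the analysis uses it for all pending terminals.

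\begin{fact}\label{fact:radius}
Every terminal has $r(u)\le d(u,\bar u)\le\opt$. While $u$ is pending, $r(u)$ never increases, and it drops to at most half its value when a vertex of $\Gamma(u)$ is bought.
\end{fact}

\begin{proof}
The first claim holds because $F^*$ connects $u$ to $\bar u$. The set $F$ and the set of arrived terminals only grow, so a terminal that is not isolated at some scale never becomes isolated at that scale. Finally, a radius is a power of two or zero, so any decrease at least halves it.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{LearnOrCoverByRadii}}\label{alg:main}
Start with $F=\{v:c_v=0\}$, $\beta=1$ and $w_v=1$ for all $v$. When a pair arrives, do the following, evaluating every quantity in the state at the \emph{start} of the round.
\begin{enumerate}
\item \textbf{Choose.} Freeze the radii of both endpoints. Let $z$ be a uniformly random endpoint.
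\item \textbf{Connect.} If $d_F(z,\bar z)>0$, let $s$ be the scale with $2s\le d_F(z,\bar z)<4s$. Give each endpoint $u$ an \emph{anchor} $u'$: if $r(u)\ge s$ then $u'=u$, and otherwise $u'$ is an earlier terminal with $r(u')\ge s$ and $d_F(u,u')<s$. Buy $d_F$-shortest paths from $z$ to $\bar z$ and from each endpoint to its anchor.
\item \textbf{Cover.} Buy each $v\notin F$ independently with probability $\min\{1,\ r(z)\,w_v/(Wc_v)\}$.
\item \textbf{Learn.} The round is of one of three types.
\begin{itemize}
\item \emph{Record}, if $r(z)>\beta$. Set $\beta\leftarrow r(z)$.
\item \emph{Heavy}, if $r(z)\le\beta$ and $X(z)>1/\beta$. Do nothing.
\item \emph{Light}, otherwise. Multiply $w_v$ by $1+\min\{1,r(z)/c_v\}$ for every $v\in\Gamma(z)$.
\end{itemize}
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:main} gives the full description. The anchors in Step~2 exist: if $r(u)<s$ then $u$ is not isolated at scale $s$, and since $d_F(u,\bar u)\ge2s$, an earlier terminal must be responsible. Step~2 also ensures that every pair is connected on arrival.

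\subsection{The Analysis}

Let $z_t$ be the endpoint chosen in round $t$. Let $r_t,\Gamma_t,X_t,\beta_t$ be the values of $r(z_t),\Gamma(z_t),X(z_t),\beta$ at the start of that round. Define the \emph{gain} of round $t$ and the total gain by
\[
q_t=\begin{cases}
0&\text{in a record round,}\\
r_t/\beta_t&\text{in a heavy round,}\\
r_tX_t&\text{in a light round,}
\end{cases}
\qquad\qquad Q=\sum_{t=1}^k q_t.
\]
We state four lemmas and deduce the theorem. Their proofs, which are independent of one another, are in Appendix~\ref{sec:deferred}. The first says that the radii pay for everything the algorithm buys.

\begin{lemma}[Cost]\label{lem:cost}
The expected cost of Algorithm~\ref{alg:main} is at most $25\cdot\E\big[\sum_t r_t\big]$.
\end{lemma}

The next two hold in every run. One charges radii to the shortcuts that lie in the optimal solution, and the other limits the charge to a single vertex.

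\begin{lemma}[Balls]\label{lem:balls}
For every set $L$ of rounds,
\[
\sum_{t\in L}r_t\ \le\ (2\log n+6)\,\opt+2\sum_{v\in F^*}\ \sum_{t\in L:\,v\in\Gamma_t}\min\{c_v,r_t\}.
\]
\end{lemma}

\begin{lemma}[Learning]\label{lem:learn}
For every vertex $v$,
\[
\sum_{t\text{ light}:\,v\in\Gamma_t}\min\{c_v,r_t\}\ \le\ c_v\left(\log n+\tfrac32Q\right).
\]
\end{lemma}

The last lemma is the only place where the order of arrival matters.

\begin{lemma}[Covering]\label{lem:cover}
$\E[Q]\le5\ln(2k+1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:radius}, every $r_t$ and every $\beta_t$ is at most $\opt$. We sum $r_t$ over the rounds of each type.
\begin{itemize}
\item Record rounds have distinct powers of two as radii, so they contribute at most $2\,\opt$.
\item Heavy rounds have $r_t=\beta_tq_t$, so they contribute at most $Q\cdot\opt$.
\item Light rounds contribute at most $(2\log n+6)\,\opt+(2\log n+3Q)\,\opt$, by Lemmas~\ref{lem:balls} and~\ref{lem:learn}.
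\end{itemize}
Hence $\sum_tr_t\le(4\log n+4Q+8)\,\opt$ in every run. By Lemmas~\ref{lem:cost} and~\ref{lem:cover}, the expected cost is at most
\[
25\,\big(4\log n+20\ln(2k+1)+8\big)\,\opt,
\]
which is $O(\log n)\cdot\opt$ because $k\le n^2$. The running time is polynomial by Appendix~\ref{sec:runtime}.
\end{proof}

\section{Conclusion}

We have reproved the $O(\log n)$ bound for random order \nwsf by counting components, balls, weights and pending radii, one at a time. The covering lemma uses the radii only through their monotonicity and halving, so the running maximum may be able to replace guess-and-double in other applications of \loc. Our argument does not address the question, raised in \cite{KLLY26}, of improving the $O(\log n+\log^2k)$ bound for the prize-collecting problem.

\appendix

\section{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Fix a run and a scale $s$, and let $T_s$ be the set of terminals whose radius is frozen, at some point of the run, at a value of at least $s$. Consider a round in which Step~2 uses scale $s$. That step costs at most $4s+s+s=6s$, and it connects the two anchors, both of which lie in $T_s$. The anchors were in different components of $G[F]$ at the start of the round, since otherwise \eqref{eq:triangle} would give $d_F(z,\bar z)<2s$.

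All terminals are in $F$ from the start. So the number of components of $G[F]$ that meet $T_s$ is initially at most $|T_s|$ and never increases, and it drops in every such round. There are therefore at most $|T_s|$ such rounds. In terms of the frozen radii, Step~2 costs at most
\[
\sum_s 6s\,|T_s|\ =\ 6\sum_u\ \sum_{s\le r(u)}s\ \le\ 12\sum_u r(u)
\]
in total. Since $z_t$ is a uniformly random endpoint of its pair, $\E[\sum_ur(u)]=2\,\E[\sum_tr_t]$. Finally, given the history and $z_t$, Step~3 of round $t$ has expected cost at most $\sum_v r_tw_v/W=r_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
Rounds with $r_t=0$ can be ignored. Let $B_t=\{v:d(z_t,v)<r_t/2\}$. Any $z_t$--$\bar z_t$ path $P$ costs at least $r_t$, by Fact~\ref{fact:radius}. Its shortest initial segment of cost at least $r_t/2$ lies in $B_t$, so
\begin{equation}\label{eq:path}
\frac{r_t}2\ \le\ \sum_{v\in P\cap B_t}\min\{c_v,r_t\}.
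\end{equation}
Taking $P$ inside $F^*$ and summing over $L$ gives
\begin{equation}\label{eq:load}
\sum_{t\in L}r_t\ \le\ 2\sum_{v\in F^*}\ \sum_{t\in L:\,v\in B_t}\min\{c_v,r_t\}.
\end{equation}
It remains to bound the terms with $v\in B_t\setminus\Gamma_t$.

Suppose that $v\in B_{t'}\cap B_t$, where $t'<t$ and $r_{t'}=r_t$. With $F$ as at the start of round $t$, inequality \eqref{eq:triangle} gives
\[
d_{F\cup\{v\}}(z_t,z_{t'})\le d(z_t,v)+d(v,z_{t'})<r_t.
\]
As $z_{t'}$ has arrived and has radius $r_t$, buying $v$ would end the isolation of $z_t$ at scale $r_t$. Thus $v\in\Gamma_t$.

So for each $v$, the rounds with $v\in B_t\setminus\Gamma_t$ have distinct radii. At most $\log n+1$ of these radii lie in $(\opt/n,\opt]$, and the smaller ones sum to at most $2\,\opt/n$. These rounds therefore add at most $(\log n+1)c_v+2\,\opt/n$ to the inner sum in \eqref{eq:load}. Over all $v\in F^*$, this is at most $(\log n+3)\,\opt$.
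\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
Weights change only in light rounds. Such a round multiplies $W$ by
\[
1+\sum_{v\in\Gamma_t}\frac{w_v}{W}\min\{1,r_t/c_v\}\ \le\ 1+r_tX_t\ \le\ e^{q_t},
\]
so at the end every weight is at most $W\le ne^Q$. Since $1+g\ge2^g$ for $g\in[0,1]$, the final weight of $v$ satisfies
\[
\sum_{t\text{ light}:\,v\in\Gamma_t}\min\{1,r_t/c_v\}\ \le\ \log w_v\ \le\ \log n+Q\log e.
\]
Multiply by $c_v$ and use $\log e<3/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Condition on the history before round $t$. This fixes the set $U$ of pending terminals, the value $\beta$, and $r(u),\Gamma(u),X(u)$ for all $u\in U$. Because the order is random, $z=z_t$ is uniform on $U$. For $u\in U$ put
\[
\mu(u)=\min\{1,r(u)/\beta\},\qquad
q(u)=\begin{cases}\mu(u)\min\{1,\beta X(u)\}&\text{if }r(u)\le\beta,\\ 0&\text{otherwise,}\end{cases}
\]
so that $q_t=q(z)$. Our potential is $\ln(1+M_t)$, where $M_t=\sum_{u\in U}\mu(u)$.

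Let $\Delta=M_t-M_{t+1}$. Radii never increase and $\beta$ never decreases, so no term of $M_t$ grows during the round. We bound $\Delta$ from below in two ways. First, the term of $z$ disappears, so
\begin{equation}\label{eq:first}
\Delta\ \ge\ \mu(z)\ \ge\ q_t.
\end{equation}
Second, fix $z$ and any $u\in U$ with $r(u)\le\beta$. Step~3 picks a vertex of $\Gamma(u)$ with probability at least
\[
1-e^{-r(z)X(u)}\ \ge\ \tfrac12\min\{1,r(z)X(u)\}\ \ge\ \tfrac12\,\mu(z)\min\{1,\beta X(u)\}.
\]
In that event the term of $u$ falls by at least $\mu(u)/2$: either $u$ has just arrived, or its radius has at least halved by Fact~\ref{fact:radius}. Hence $\E[\Delta\mid z]\ge\frac14\mu(z)\sum_{u\in U}q(u)$. Averaging over $z$,
\begin{equation}\label{eq:second}
\E[\Delta]\ \ge\ \frac14\cdot\frac{M_t}{|U|}\sum_{u\in U}q(u)\ =\ \frac{M_t}4\,\E[q_t].
\end{equation}
The expectation of \eqref{eq:first} plus four times \eqref{eq:second} gives $5\,\E[\Delta]\ge(1+M_t)\,\E[q_t]$. Using $x\le-\ln(1-x)$,
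\[
\E[q_t]\ \le\ 5\,\E\left[\frac{\Delta}{1+M_t}\right]\ \le\ 5\,\E\big[\ln(1+M_t)-\ln(1+M_{t+1})\big].
\]
Remove the conditioning and sum over $t$. The right side telescopes, with $M_1\le2k$ and $M_{k+1}=0$.
\end{proof}

\section{Runtime}\label{sec:runtime}

One shortest path computation from each endpoint $u$ gives $d_F(u,\cdot)$. From these distances we read off the anchors and the paths of Step~2. We find $r(u)$ by testing every scale up to $d_F(u,\bar u)$, and the number of such scales is polynomial in the input length.

If $r(z)=0$ then $\Gamma(z)$ is empty. Otherwise, let $Y$ consist of $\bar z$ and the earlier terminals of radius at least $r(z)$. Then $v\in\Gamma(z)$ exactly when $d_F(z,v)+\min_{y\in Y}d_F(v,y)<r(z)$, so one multi-source computation from $Y$ finds $\Gamma(z)$. Each weight is a product of at most $k$ rationals of polynomial length, so all arithmetic takes polynomial time.

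\section{Comparison with the LP Relaxation}\label{sec:lp}

This appendix is not needed for Theorem~\ref{thm:main}. A solution of the flow relaxation is a vector $x\in[0,1]^V$ together with, for each pair, a random path joining it that contains each vertex $v$ with probability at most $x_v$. The bound in the proof of Theorem~\ref{thm:main} remains true with $\opt$ replaced by $c^\top x$.

Indeed, the random path for the pair $(u,\bar u)$ has expected cost at most $c^\top x$. So $d(u,\bar u)\le c^\top x$, as Fact~\ref{fact:radius} requires, and in particular $c^\top x\ge2$. Averaging \eqref{eq:path} over the random path gives \eqref{eq:load} with $\sum_{v\in F^*}$ replaced by $\sum_vx_v$. The only other properties of $F^*$ that we used are $c(F^*)=\opt$ and $|F^*|\le n$. These become $\sum_vc_vx_v=c^\top x$ and $\sum_vx_v\le n$.

{\footnotesize
\begin{thebibliography}{KLLY26}

\bibitem[AHK12]{AHK12}
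Sanjeev Arora, Elad Hazan, and Satyen Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

\bibitem[BC97]{BC97}
Piotr Berman and Chris Coulston.
On-line algorithms for Steiner tree problems.
In \emph{STOC}, pages 344--353, 1997.

\bibitem[BEV25]{BEV25}
Sander Borst, Marek Eli\'a\v{s}, and Moritz Venzin.
Stronger adversaries grow cheaper forests: online node-weighted Steiner problems.
In \emph{SODA}, pages 3842--3864, 2025.

\bibitem[DS14]{DS14}
Irit Dinur and David Steurer.
Analytical approach to parallel repetition.
In \emph{STOC}, pages 624--633, 2014.

\bibitem[GKL21]{GKL21}
Anupam Gupta, Gregory Kehne, and Roie Levin.
Random order online set cover is as easy as offline.
In \emph{FOCS}, pages 1253--1264, 2021.

\bibitem[GKL24]{GKL24}
Anupam Gupta, Gregory Kehne, and Roie Levin.
Set covering with our eyes wide shut.
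In \emph{SODA}, pages 4530--4553, 2024.

\bibitem[GMR25]{GMR25}
Anupam Gupta, Marco Molinaro, and Matteo Russo.
A learning perspective on random-order covering problems.
arXiv:2511.07283, 2025.

\bibitem[HLP17]{HLP17}
MohammadTaghi Hajiaghayi, Vahid Liaghat, and Debmalya Panigrahi.
Online node-weighted Steiner forest and extensions via disk paintings.
\emph{SIAM J. Comput.}, 46(3):911--935, 2017.

\bibitem[IW91]{IW91}
Makoto Imase and Bernard M. Waxman.
Dynamic Steiner tree problem.
\emph{SIAM J. Discrete Math.}, 4(3):369--384, 1991.

\bibitem[KLLY26]{KLLY26}
Joseph Koutsoutis, Jesse Lerner, Roie Levin, and Jiawei Yu.
Stochastic gradient meets randomized rounding: new algorithms for node-weighted Steiner problems.
arXiv:2608.06807, 2026.

\bibitem[Kor04]{Kor04}
Simon Korman.
On the use of randomization in the online set cover problem.
Master's thesis, Weizmann Institute of Science, 2004.

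\bibitem[KR95]{KR95}
Philip N. Klein and R. Ravi.
A nearly best-possible approximation algorithm for node-weighted Steiner trees.
\emph{J. Algorithms}, 19(1):104--115, 1995.

\bibitem[NPS11]{NPS11}
Joseph Naor, Debmalya Panigrahi, and Mohit Singh.
Online node-weighted Steiner tree and related problems.
In \emph{FOCS}, pages 210--219, 2011.

\bibitem[Pan15]{Pan15}
Debmalya Panigrahi.
Lecture 18, COMPSCI 590: Graph Algorithms.
Lecture notes, Duke University, 2015.

\end{thebibliography}
}

\end{document}
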